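# Summation-Free General Solutions of the q-Discrete Toda Molecule Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The q-discrete two-dimensional Toda molecule equation of every simple Lie algebra is solved by a rational formula in arbitrary functions, with no summation. A single formula serves all lattice sites for the classical algebras, $E_6$ and $E_7$. For $G_2$, $F_4$ and $E_8$ this is proved impossible, and formulas of periods 2, 6 and 15 are given. When the coefficients of the bilinear form are prescribed, a periodic formula exists for every algebra and a single formula exists for none.

## 1. Introduction

Few nonlinear equations have a general solution that can be written directly in terms of arbitrary functions. The two-dimensional Toda molecule (2DTM) equation is one of them, and Kajiwara, Ohta and Satsuma [1] found a q-discrete version with the same property. The continuous equation extends to all simple Lie algebras, but the solution of Leznov and Saveliev [2] then involves iterated integrals. Integrals cannot always be removed: Hilbert [3] proved this for the equation $z'=(y'')^2$, which is attached to $G_2$ (see [4], and [5] for the differential systems behind the Toda equations). It is therefore natural to ask how far the solution of [1] extends.

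Discrete Toda equations for other algebras were introduced by Ward [6] and, for all Cartan matrices, by Garifullin, Habibullin and Yangubaeva [7]. Complete sets of integrals were found in rank two [7] and for the series $A$ and $C$ [8]. In the simply laced case these equations are T-systems and Y-systems [9]. Ekhammar, Shu and Volin [10] solved the T-systems by pairing two systems of Q-functions, and such functions are generalized minors [11]. The Q-functions are not arbitrary, however, since they obey nonlinear difference relations. In this paper we solve those relations for every simple Lie algebra, and we decide when the result can be independent of the lattice site.

We begin by recalling the result of [1]. With

$$\delta_xF=\frac{F(x,y)-F(q^\alpha x,y)}{(1-q)x},\qquad \delta_yF=\frac{F(x,y)-F(x,q^\beta y)}{(1-q)y},\tag{1}$$

the bilinear q-discrete 2DTM equation reads

$$\delta_x\delta_y\tau_N\cdot\tau_N-\delta_x\tau_N\,\delta_y\tau_N=\tau_{N+1}(x,y)\,\tau_{N-1}(q^\alpha x,q^\beta y),\qquad N=1,\dots,M-1,\tag{2}$$

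with $\tau_0=1$. It is solved by

$$\tau_N=\det\bigl(\delta_x^{\,j}\delta_y^{\,l}f\bigr)_{0\le j,l<N},\qquad f=\sum_{k=1}^M\phi_k(x)\chi_k(y).\tag{3}$$

The value of (3) at a point involves only a bounded number of values of the arbitrary functions $\phi_k,\chi_k$. The boundary term $\tau_M$ is not prescribed. It is some product of a function of $x$ and a function of $y$.

Our method is to split a solution into two paths in a Lie group and to parametrize each path freely. In control theory this property is called flatness [12,13]. The linear step of our construction is the flat parametrization of a time-varying linear system [14], in a form modelled on the dual functionals of B-splines [15]. The non-existence proofs examine the outermost arguments of a formula, in the spirit of [3] and of the ruled manifold criterion [16].

## 2. q-Discrete 2DTM Equation for Simple Lie Algebras

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Coxeter number $h$ and $\nu=rh/2$ positive roots. Denote its simple roots by $\alpha_i$ and its Chevalley generators by $e_i,f_i,h_i$, and put $c_{ji}=-\alpha_i(h_j)$ for $j\ne i$. We assume that $q^\alpha,q^\beta$ are not roots of unity. We write $F(n,m)=F(q^{\alpha n}x,q^{\beta m}y)$, and use superscripts $10,01,11$ for unit shifts of $(n,m)$.

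We consider the bilinear system

$$\delta_x\delta_y\tau_i\cdot\tau_i-\delta_x\tau_i\,\delta_y\tau_i=a_i(x)b_i(y)\,\Pi_i,\qquad \Pi_i=\prod_{j<i}(\tau_j^{11})^{c_{ji}}\prod_{j>i}\tau_j^{\,c_{ji}},\tag{4}$$

or equivalently

$$\tau_i^{11}\tau_i-\tau_i^{10}\tau_i^{01}=\kappa_i\Pi_i,\qquad \kappa_i=(1-q)^2xy\,a_ib_i.\tag{5}$$

For $A_{M-1}$ this is (2), with $\tau_M$ as the last coefficient. For constant $\kappa_i$ it is the system of [7], up to a reflection of the lattice, renumbering and rescaling.

Put $Y_i=\tau_i^{11}\tau_i/(\tau_i^{10}\tau_i^{01})-1$. By (5), $Y_i=\kappa_i\Pi_i/(\tau_i^{10}\tau_i^{01})$. Hence $\kappa_i$ is a product of a function of $n$ and a function of $m$ if and only if

$$\frac{Y_i^{11}Y_i}{Y_i^{10}Y_i^{01}}=\frac{\prod_{j<i}(1+Y_j^{11})^{c_{ji}}\prod_{j>i}(1+Y_j)^{c_{ji}}}{(1+Y_i^{10})(1+Y_i^{01})}.\tag{6}$$

With $Y_i=(1-q)^2xyW_i$, the limit $q\to1$ of (6) is the 2DTM equation $\alpha\beta\,\partial_x\partial_y\log W_i=-\sum_j\alpha_i(h_j)W_j$. We call (6) the q-discrete 2DTM equation of type $\mathfrak g$. A solution with $Y_i\neq0,-1$ is determined for $n,m\ge0$ by its Goursat data $Y_i(n,0)$, $Y_i(0,m)$.

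To state the results, let $u(x)$ and $v(y)$ be arbitrary functions with any finite number $L$ of components. We treat their values $u_a(n),v_a(m)$ as independent variables. Let $\mathbb F$ be the field of meromorphic functions of $x,y\in\mathbb C^*$ and of finitely many of these variables.

A *finite formula of period $p$* is a solution with values in $\mathbb F$, with $Y_i\ne0,-1$, such that increasing $n$ or $m$ by $p$ amounts to the same shift of the arguments. For some fixed $k$, its value at $(n,m)$ then involves only $u(n'),v(m')$ with $|n'-n|,|m'-m|\le k$. For $p=1$ it is one expression valid everywhere, like (3). For $p>1$ the expression depends on $n,m$ modulo $p$. The formula is *general* if every finite set of Goursat data has a Jacobian of full rank with respect to the $u$'s and $v$'s.

We shall prove the following.

**(I)** *Equation (6) has a general finite formula which is rational in $r$ arbitrary functions of $x$ and $r$ arbitrary functions of $y$. Its period is 1 for $A_r,B_r,C_r,D_r,E_6,E_7$, and is 2, 6, 15 for $G_2,F_4,E_8$, respectively.*

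**(II)** *For any prescribed nonzero meromorphic $a_i,b_i$, equation (4) has such a formula of period $\lceil h/2\rceil+1$.*

**(III)** *For $G_2,F_4,E_8$, equation (6) has no general finite formula of period 1, for any $L$.*

**(IV)** *For every $\mathfrak g$, equation (4) with prescribed $a_i,b_i$ has no general finite formula of period 1, for any $L$.*

Statements (III) and (IV) remain true if $\mathbb F$ is replaced by an algebraic extension on which the two shifts act as commuting automorphisms.

We first need the representation by minors. It is the lattice form of [2] (compare [10,11]), and we use it only as a tool. Let $G$ be the simply connected group, $H$ its maximal torus and $U_\pm$ its maximal unipotent subgroups. Let $|i\rangle$ be the highest weight vector of the fundamental module $V_i$, and let $P_i$ be the stabilizer of its line. Suppose that

$$A(n+1)=A(n)\,e^{t_1(n)f_1}\cdots e^{t_r(n)f_r},\tag{7a}$$

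$$B(m+1)=e^{s_r(m)e_r}\cdots e^{s_1(m)e_1}\,B(m).\tag{7b}$$

Then

$$\tau_i(n,m)=\langle i|B(m)A(n)|i\rangle\tag{8}$$

solves (5) with $\kappa_i=t_i(n)s_i(m)$. This follows from the identity [17, Theorem 1.17]

$$\langle i|e_igf_i|i\rangle\langle i|g|i\rangle-\langle i|e_ig|i\rangle\langle i|gf_i|i\rangle=\prod_{j\ne i}\langle j|g|j\rangle^{c_{ji}},\qquad g\in G.\tag{9}$$

Indeed, let $A^{(i)}$ and $B^{(i)}$ be the right-hand sides of (7) with only the factors numbered $1,\dots,i$ retained. We have $e^{tf_i}|i\rangle=|i\rangle+tf_i|i\rangle$ and $e^{tf_i}|j\rangle=|j\rangle$ for $j\neq i$. So (9) with $g=B^{(i-1)}A^{(i-1)}$, multiplied by $t_is_i$, is (5).

Conversely, let $Y$ solve (6) for $n,m\ge0$, and put

$$\hat\tau_i(n,m)=\prod_{0\le n'<n,\ 0\le m'<m}\bigl(1+Y_i(n',m')\bigr).\tag{10}$$

These functions satisfy (5) with $\kappa_i=t_i(n)s_i(m)$, where

$$t_i(n)=\frac{Y_i(n,0)\,\hat\tau_i(n,1)}{\prod_{j<i}\hat\tau_j(n+1,1)^{c_{ji}}},\qquad s_i(m)=\frac{\kappa_i(0,m)}{\kappa_i(0,0)}.\tag{11}$$

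Solve (7) with $A(0)=B(0)=1$. Then (8) and (10) obey the same recurrence and equal 1 on both axes, so they coincide. The relation between the Goursat data and the quantities $t_i(n)$ $(n\ge0)$, $s_i(m)$ $(m\ge1)$ is triangular and birational.

## 3. Solutions in Arbitrary Functions

Let $\mathcal K$ be the field of rational functions in the coordinates of $A(0)\in U_-$ and in all $t_i(n)$, $n\in\mathbb Z$. By (7a), the shift $n\to n+1$ is an automorphism $\sigma$ of $\mathcal K$. We call $\mathcal K$ *free with period $p$* if it has $rp$ elements whose translates under the powers of $\sigma^p$ are algebraically independent and generate $\mathcal K$.

In that case we label these translates $\phi_i(n)$, $1\le i\le r$, $n\in\mathbb Z$. Then $A(n)$ is rational in finitely many of them. The anti-automorphism $e_i\leftrightarrow f_i$ gives $B(m)$ in terms of $\chi_i(m)$, and (8) becomes a finite formula. It is general, because the Goursat data are algebraically independent even after the specialization $A(0)=B(0)=1$. Thus (I) is a statement about $\mathcal K$.

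The numbering of the nodes does not matter here. Moving the first factor of (7a) to the end, or exchanging two commuting neighbours, only regroups the infinite product. Since the Dynkin diagram is a tree, such moves connect any two numberings.

The basic step is linear. Let $\mathcal K'$ be a field with an automorphism $\sigma$ whose fixed field is $\mathbb C$. Let $E(n)=\sigma^nE$ be a vector with $d$ components in $\mathcal K'$ which are linearly independent over $\mathbb C$. We claim that the equation

$$z(n+1)-z(n)=t(n)E(n),\tag{12}$$

for the vector $z$ and the scalar $t$, has the general solution

$$\langle\eta(n+j),z(n)\rangle=\phi(n+j),\qquad j=0,\dots,d-1,\tag{13}$$

where $\phi$ is arbitrary and

$$\langle\eta(n),z\rangle=\det\bigl(z,E(n-1),\dots,E(n-d+1)\bigr).\tag{14}$$

To prove this, we note that any $d$ consecutive vectors $E(n)$ are independent. Otherwise $E$ would lie in a proper $\sigma$-stable subspace. The reduced echelon basis of that subspace is fixed by $\sigma$, so the subspace would be defined over $\mathbb C$, contrary to the assumption. Hence $\langle\eta(n+j),E(n+j')\rangle$ vanishes for $0\le j'<j\le d-1$ and is nonzero for $j'=j$. In particular, (13) determines $z(n)$.

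Given a solution of (12), put $\phi(n)=\langle\eta(n),z(n)\rangle$. For $j\le d-1$ the form $\eta(n+j)$ annihilates $z(n+j)-z(n)$, which gives (13). Conversely, define $z$ by (13) for any $\phi$. Then $z(n+1)-z(n)$ is annihilated by $\eta(n+1),\dots,\eta(n+d-1)$, so it is a multiple of $E(n)$. These two linear correspondences are inverse to each other. Therefore the independent generators $z(0),t(n)$ over $\mathcal K'$ may be replaced by the $\phi(n)$.

In q-difference notation, (13) reads $\langle\delta_x^j\eta,z\rangle=\delta_x^j\phi$. Its solution is the ratio of Wronski-type determinants

$$z_a=\frac{\det\bigl(\delta_x^j\eta_1,\dots,\delta_x^j\eta_{a-1},\delta_x^j\phi,\delta_x^j\eta_{a+1},\dots,\delta_x^j\eta_d\bigr)_{0\le j<d}}{\det\bigl(\delta_x^j\eta_1,\dots,\delta_x^j\eta_d\bigr)_{0\le j<d}}.\tag{15}$$

**Types $A$, $B$, $C$, $D$, $E_6$, $E_7$.** We use induction on the rank, allowing direct sums of these types. Choose a node $l$ such that $\alpha_l$ has coefficient 1 in the highest root of its component. Deleting $l$ leaves a diagram of the same class, with group $U'_-$ and field $\mathcal K'$. By induction $\mathcal K'$ is free with period 1, so its fixed field is $\mathbb C$.

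The negative roots containing $\alpha_l$ span an abelian ideal $\mathfrak u$ of the Lie algebra of $U_-$. Write $A=e^zA'$ with $z\in\mathfrak u$ and $A'\in U'_-$. Then (7a) splits into the same equation for $A'$ and equation (12), with $t=t_l$ and

$$E(n)=\mathrm{Ad}\bigl(A'(n)e^{t_1(n)f_1}\cdots e^{t_{l-1}(n)f_{l-1}}\bigr)f_l.\tag{16}$$

The group element in (16) is generic in $U'_-$. Moreover, $\mathfrak u$ is generated from $f_l$ by the operators $\mathrm{ad}f_j$, $j\ne l$. Hence the components of $E$ are independent over $\mathbb C$. Thus (15) supplies one more arbitrary function, and $\mathcal K$ is free with period 1.

For example, in type $C_2$ put $w(n)=(1,\phi_1(n))^T$ and define a symmetric $2\times2$ matrix $Z(n)$ by

$$w(n+j)^TZ(n)\,w(n+j-1)=\phi_2(n+j),\qquad j=0,1,2.\tag{17}$$

Define $\tilde w(m),\tilde Z(m)$ from $\chi_1,\chi_2$ in the same way. Then (8) becomes

$$\tau_1=\tilde w^T(1+\tilde ZZ)\,w,\qquad \tau_2=\det(1+\tilde ZZ),\tag{18}$$

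which solves (5) with $\Pi_1=\tau_2$ and $\Pi_2=(\tau_1^{11})^2$.

**Types $F_4$ and $E_8$.** For a reduced word $(i_1,\dots,i_\nu)$ of the longest Weyl group element $w_0$, the map

$$(t_1,\dots,t_\nu)\mapsto e^{t_1f_{i_1}}\cdots e^{t_\nu f_{i_\nu}}\tag{19}$$

is birational onto $U_-$ [18, Section 4]. In these types $w_0=-1$ is the $(h/2)$-th power of any Coxeter element [19]. The word $(1,\dots,r)$ repeated $p=h/2$ times has length $\nu$, so it is a reduced word of $w_0$. Hence the elements $A(pn)\in U_-$ may be chosen arbitrarily, and they determine all $t_i(n)$ rationally. This gives the periods 6 and 15.

**Type $G_2$.** Let $V_1$ be the 7-dimensional module, so that $G/P_1$ is the quadric of its null lines. Write $A=Re^{\mu f_2}$, with $R$ in the 5-dimensional unipotent radical opposite to $P_1$. Then $\mu(n+1)=\mu(n)+t_2(n)$. As coordinates of $R$ we take the five middle components $z$ of $A|1\rangle=R|1\rangle$. Two such null vectors are orthogonal if and only if $Q(z-z')=0$, where $Q$ is a nondegenerate quadratic form on $\mathbb C^5$.

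The field $\mathcal K$ is generated by $z$ at any one even site and by the independent quadruples $(\mu(n),t_1(n),t_2(n),t_1(n+1))$ with $n$ even. We have

$$A(n+2)|1\rangle=R(n)\,e^{\mu(n)f_2}e^{t_1(n)f_1}e^{t_2(n)f_2}e^{t_1(n+1)f_1}|1\rangle.\tag{20}$$

The word $(2,1,2,1)$ is reduced and minimal in its coset for $P_1$. So the four exponentials give a Bott–Samelson chart, which is birational onto the 4-dimensional Schubert variety of $G/P_1$. That variety is the section of the quadric orthogonal to $|1\rangle$. Hence each quadruple may be replaced by $z(n+2)$, subject only to $Q(z(n+2)-z(n))=0$.

Writing $Q=z_1z_5+Q'(z_2,z_3,z_4)$, we solve this condition by

$$z(n+2)-z(n)=\theta(n)\,\bigl(1,\varepsilon(n),-Q'(\varepsilon(n))\bigr),\qquad\varepsilon(n)\in\mathbb C^3\ \text{arbitrary}.\tag{21}$$

This is (12) for the shift $\sigma^2$, with $d=5$. Its solution adds one arbitrary function to the three components of $\varepsilon$. Thus $\mathcal K$ is free with period 2, and (I) is proved.

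**Prescribed coefficients.** Put $\hat a_i=(1-q)x\,a_i(x)$. In (7a), allow $A\in HU_-$ and replace $e^{tf_i}$ by

$$\xi_i(t)=e^{\hat a_itf_i}\,t^{-h_i},\qquad \xi_i(t)|i\rangle=t^{-1}|i\rangle+\hat a_if_i|i\rangle.\tag{22}$$

Make the transposed replacement in (7b). By (9), formula (8) now solves (4) with the given coefficients. Moving all torus factors to the right recovers (7a) after a triangular change of the $t$'s, and does not alter $Y_i$. So generality follows as before, and it remains to prove freeness over the field of the $\hat a_i(n)$.

Let $D_i(g)$ be the coefficient of the lowest weight vector, in its standard normalization, in $g|i\rangle$. When all $\hat a_i=1$, the product of the $\xi$'s along a reduced word of $w_0$ is birational onto the subvariety $D_1=\dots=D_r=1$ of $HU_-$ [18, Section 4]. For other $\hat a_i$ the parameters are rescaled and the product acquires a fixed torus factor on the right. The $D_i$ then take other fixed nonzero values.

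Append $r$ more factors, one for each node. Right multiplication by $\xi_i(t)^{-1}$ leaves $D_j$ unchanged for $j\ne i$, and

$$D_i\bigl(g\,\xi_i(t)^{-1}\bigr)=tD_i(g)+(\text{a term independent of }t).\tag{23}$$

Thus the last $r$ parameters are recovered from the whole product by solving linear equations one after another. The $\nu+r$ parameters therefore map birationally onto $HU_-$.

Now number the nodes so that they form two consecutive groups of mutually commuting ones. The first $h$ groups in the infinite word form a reduced word of $w_0$ [19], and the next two contain each node once. With $p=\lceil h/2\rceil+1$, we may therefore choose all $A(pn)$ arbitrarily, together with the parameters of one remaining group when $h$ is odd. This proves (II).

## 4. Non-Existence of Formulas of Period One

Suppose that (6) has a general finite formula of period 1, with $k$ as in Section 2. We shall show that some simple root has coefficient 1 in the highest root. This will prove (III), since all coefficients are at least 2 for $G_2,F_4,E_8$.

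Construct $A(n)\in U_-$ and $B(m)\in U_+$ over $\mathbb F$ from (11), and put $w_i(n)=A(n)|i\rangle$. A derivation *at $j$* means one of the $\partial/\partial u_a(j)$. These derivations commute, and they extend uniquely to algebraic extensions of $\mathbb F$. We say that a derivation *moves* a vector if it does not annihilate it. Derivations at $j>k$ annihilate every $B(m)$.

By generality, the $t_i(n)$ and the $s_i(m)$, $m\ge1$, have a Jacobian of full rank. Any $\nu$ consecutive steps of (7a) contain a word (19) as a subword. Hence, if $n_1$ and the gaps between $n_1<\dots<n_K$ exceed $\nu$, the map from the $t$'s to $(A(n_1),\dots,A(n_K))\in U_-^K$ is dominant. The same holds for $B$. It follows that the vectors $w_i(n)$, $n\ge n_0$, span $V_i$ over $\mathbb F$ for any $n_0$. It also follows that among the covectors $\langle i|B(m)$ there are $\dim V_i+1$ in general position.

**Step 1. $A(n)$ has a finite memory.** Let $\partial$ be at $j$, with $k<j<n_0-k$. We show that $\partial A(n_0)=0$.

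For $n\ge n_0$ we have $\partial Y_i(n,m)=0$. By (10), $\partial\log\hat\tau_i(n,m)$ is then independent of $n\ge n_0$, and by (11) so is $\partial\log t_i(n)$. Choose $h_0$ in the Cartan subalgebra over $\mathbb F$ with $\alpha_i(h_0)=-\partial\log t_i(n)$ for all $i$. Then (7a) gives

$$\partial A(n)=\zeta A(n)-A(n)h_0\qquad(n\ge n_0),\tag{24}$$

where $\zeta\in\mathfrak g\otimes\mathbb F$ is independent of $n$. Differentiating (8), we find that $\langle i|B(m)\zeta\, w_i(n)$ is $\langle i|B(m)w_i(n)$ times a factor independent of $n$. Since the $w_i(n)$ span $V_i$, every $\langle i|B(m)$ is an eigenvector of $\zeta$. By general position $\zeta$ is a scalar on $V_i$, so $\zeta=0$. Now $A(n_0)^{-1}\partial A(n_0)=-h_0$ lies both in the Lie algebra of $U_-$ and in the Cartan subalgebra. Hence it vanishes.

**Step 2. Windows.** For $n>2k$, the *window* of $w_i(n)$ is the smallest interval containing all $j>k$ at which some derivation moves it. By Step 1 it lies in $[n-k,n+k]$.

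Let $T$ be the shift of $\mathbb F$ in $n$. By (10) and (11), $Tt_i(n)/t_i(n+1)$ is independent of $n$ and depends only on the $Y_j(0,0)$. Hence $w_i(n+1)=A(1)\Gamma\,Tw_i(n)$, where $\Gamma$ is a diagonal operator and $A(1)\Gamma$ depends only on the $Y_j(0,0)$. So the window of $w_i(n+1)$ is that of $w_i(n)$ shifted by one. We write the latter as

$$[\,n+\lambda_i,\ n+\rho_i\,].\tag{25}$$

We shall also use the following fact. Let $\mathfrak p_i$ be the Lie algebra of $P_i$.

(∗) *If $\mathfrak d\supset\mathfrak p_i$ is a subspace of $\mathfrak g$, and $A(n)^{-1}\partial A(n)\in\mathfrak d\otimes\mathbb F$ for all $n>2k$ and all $\partial$ at $j>k$, then $\mathfrak d=\mathfrak g$.*

To see this, take widely spaced $n_1,\dots,n_K$ greater than $2k$. By dominance and the full rank of the Jacobian, the tuples $(A(n_l)^{-1}\partial A(n_l))_{l=1}^K$ span $(\mathfrak g/\mathfrak d)^K$ when $\partial$ runs over all derivatives in the $u$'s and $v$'s. Only the derivatives in $u(j),v(j)$ with $|j|\le k$ can contribute. Thus $K\dim(\mathfrak g/\mathfrak d)\le2L(2k+1)$ for every $K$, which proves (∗). Taking $\mathfrak d=\mathfrak p_i$ shows that no window is empty.

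**Step 3. Neighbours.** Let $\Lambda_i(n)$ be the plane spanned by $w_i(n)$ and $w_i(n+1)$. It is the image of the plane $\Lambda$ spanned by $|i\rangle,f_i|i\rangle$ under $A^{(i-1)}(n)$, and also under $A^{(i)}(n)$.

The plane $\Lambda$ is stable under $HU_+$ and $f_i$. For $j\neq i$, it is stable under $f_j$ exactly when $j$ is not adjacent to $i$. Its stabilizer is therefore the parabolic subgroup $P=\bigcap_{j\sim i}P_j$, where $\sim$ denotes adjacency in the Dynkin diagram.

We call the vectors $A^{(i-1)}(n)|j\rangle=A^{(i)}(n)|j\rangle$, $j\sim i$, the *neighbours* of $(i,n)$. They are $w_j(n+1)$ for $j<i$ and $w_j(n)$ for $j>i$. A derivation preserves $\Lambda_i(n)$ if and only if it annihilates all the neighbours. In particular,

$$\text{the windows of the neighbours of }(i,n)\text{ lie in }[\,n+\lambda_i,\ n+1+\rho_i\,].\tag{26}$$

We next prove a property of adjacent nodes.

(∗∗) *Let $i\sim j$ and $g\in U_-(\mathbb F)$. If $\partial g|i\rangle=0$ and $\partial'g|j\rangle=0$, then $\partial g|j\rangle=0$ or $\partial'g|i\rangle=0$.*

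Put $X=g^{-1}\partial g$ and $X'=g^{-1}\partial'g$. The roots occurring in $X$ do not contain $\alpha_i$, and those in $X'$ do not contain $\alpha_j$. Since $[X,X']=\partial'X-\partial X'$, no root occurring in $[X,X']$ contains both.

If (∗∗) failed, $X$ would have a component at a root $-\gamma$ containing $\alpha_j$, and $X'$ a component at a root $-\gamma'$ containing $\alpha_i$. The supports of roots are connected, so $\gamma$ and $\gamma'$ lie on opposite sides of the edge $ij$ of the tree. Hence $(\gamma,\gamma')<0$, and $\gamma+\gamma'$ is a root. It has only one decomposition into roots on the two sides. So $[X,X']$ has a nonzero component at $-\gamma-\gamma'$, a contradiction.

**Step 4. The longest window.** From now on, fix $i$ with $\rho_i-\lambda_i$ maximal. We claim that

$$\text{the windows of the neighbours of }(i,n)\text{ lie in }[\,n+1+\lambda_i,\ n+\rho_i\,].\tag{27}$$

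By maximality, no neighbour has a window containing both ends of the interval in (26). Suppose that $\partial$ at $n+\lambda_i$ moves a neighbour. Choose $\partial'$ at $n+1+\rho_i$ which moves $w_i(n+1)$. Then $\partial'$ annihilates that neighbour, while $\partial$ annihilates $w_i(n+1)$. This contradicts (∗∗) for $g=A^{(i)}(n)$. The other end is excluded in the same way, with $g=A^{(i-1)}(n)$.

**Step 5. Propagation through the window.** Let $\mathfrak d$ be the sum of $\mathfrak p_i$ and the root spaces of those $-\gamma$ in which $\gamma$ contains $\alpha_i$ with coefficient 1. It is stable under $P_i$. We call $\partial$ *horizontal at $n$* if $g^{-1}\partial g\in\mathfrak d\otimes\mathbb F$, where $g\in U_-$ satisfies $g|i\rangle=w_i(n)$. This does not depend on the choice of $g$.

We show that every $\partial$ at $j>k$ is horizontal at every $n>2k$. Outside the window this is trivial. Inside it we use induction on $e=j-n-\lambda_i$.

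Let $\tilde g$ be the component of $A^{(i-1)}(n)$ in the unipotent radical opposite to $P$. The node $i$ is isolated in the diagram of the Levi factor of $P$. Therefore

$$w_i(n)=\tilde g\,e^{\mu f_i}|i\rangle,\qquad w_i(n+1)=\tilde g\,e^{\mu'f_i}|i\rangle\tag{28}$$

for some $\mu,\mu'\in\mathbb F$. A derivation preserving $\Lambda_i(n)$ annihilates $\tilde g$. By (27), this applies to all derivations at $n+\lambda_i$ and at $n+1+\rho_i$. Put $X=\tilde g^{-1}\partial\tilde g$. Since $f_i\in\mathfrak d$, horizontality at $n$ and at $n+1$ mean, respectively,

$$e^{-\mu\,\mathrm{ad}f_i}X\in\mathfrak d\otimes\mathbb F,\qquad e^{-\mu'\mathrm{ad}f_i}X\in\mathfrak d\otimes\mathbb F.\tag{29}$$

If $e=0$, then $X=0$ and the first condition holds.

If $e>0$, the second condition holds by induction. Choose $\partial'$ at $n+1+\rho_i$ which moves $w_i(n+1)$. Then $\partial'\tilde g=0$, so $\partial'X=0$ and $\partial'\mu'\ne0$. The second condition is a system of polynomial equations for $\mu'$ with coefficients in the field $\ker\partial'$. As $\partial'\mu'\neq0$, the element $\mu'$ is transcendental over that field. The polynomials therefore vanish identically, and the first condition follows.

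By (∗), $\mathfrak d=\mathfrak g$. Hence $\alpha_i$ has coefficient 1 in the highest root. This completes the proof of (III).

**Proof of (IV).** Suppose now that the $Y$'s come from a formula $\tau_l$ of period 1 for (4), with all $\kappa_l$ independent of $u$ and $v$. We take $k$ large enough for the $\tau$'s as well. Steps 1–4 hold for every $\mathfrak g$, and

$$\tau_l(n',m)=\frac{\tau_l(n',0)\,\tau_l(0,m)}{\tau_l(0,0)}\,\langle l|B(m)\,w_l(n').\tag{30}$$

Take $i$ as in Step 4 and $n$ large. Choose $\partial$ at $j=n+\lambda_i$ which moves $w_i(n)$, and $\partial'$ at $j'=n+1+\rho_i$ which moves $w_i(n+1)$.

Call $(l,n')$ *late* if the window of $w_l(n')$ lies to the right of $j$. For a late pair, (30) shows that $\epsilon_l(n')=\partial\log\tau_l(n',m)$ is independent of $m$. By (26), if $(l,n')$ is late, then so are $(l,n'+1)$ and the neighbours of $(l,n')$. Differentiating (5), we obtain

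$$\epsilon_l(n')+\epsilon_l(n'+1)=\sum_{l'<l}c_{l'l}\,\epsilon_{l'}(n'+1)+\sum_{l'>l}c_{l'l}\,\epsilon_{l'}(n').\tag{31}$$

All the $\epsilon$'s vanish for $n'>j+k$. Descending induction in the lexicographic order of $(n',l)$ shows that they vanish for every late pair.

In the same way, call a pair *early* if its window lies to the left of $j'$. By (26), if $(l,n'+1)$ is early, then so are $(l,n')$ and its neighbours. Ascending induction with (31) for $\partial'$, starting from $n'<j'-k$, shows that $\partial'$ annihilates the $\tau$'s of all early pairs.

Put $\omega=(\tau_i(n,m),\tau_i(n,m+1))$ and $\omega'=(\tau_i(n+1,m),\tau_i(n+1,m+1))$. We have just shown that $\partial\omega'=\partial'\omega=0$. By (27), the neighbours of $(i,n)$ are both late and early. So the nonzero quantity $\det(\omega,\omega')=\kappa_i\Pi_i$ is annihilated by $\partial$ and by $\partial'$, and

$$\det(\partial\omega,\omega')=\det(\omega,\partial'\omega')=\det(\partial\omega,\partial'\omega')=0.\tag{32}$$

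The first two equations make $\partial\omega$ a multiple of $\omega'$ and $\partial'\omega'$ a multiple of $\omega$. The third then forces $\partial\omega=0$ or $\partial'\omega'=0$.

Both derivations commute with the shift in $m$, so the same alternative holds for all $m$. By (30), and since the covectors $\langle i|B(m)$ span the dual of $V_i$, we get $\partial w_i(n)=0$ or $\partial'w_i(n+1)=0$. This contradicts the choice of $\partial$ and $\partial'$, and (IV) is proved.

## 5. Concluding Remarks

We have extended the solution in arbitrary functions of [1] from type $A$ to all simple Lie algebras. The extension can be independent of the lattice site exactly when some simple root has coefficient 1 in the highest root. For $G_2$, statement (III) is a lattice counterpart of Hilbert's theorem [3]. On the lattice, however, the obstruction disappears as soon as even and odd sites are treated differently.

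Statement (IV) explains the form of the boundary condition in (3). In the continuous equation, the Wronskian of the $\phi_k$ can be normalized by dividing them by its $M$-th root. In the q-discrete equation no such local normalization exists. If $\tau_M$ is prescribed in (2), a general finite formula must have period greater than 1.

The least period for (6) is now known for every algebra except two. For $F_4$ we have shown only that it lies between 2 and 6, and for $E_8$ between 2 and 15. With prescribed coefficients it lies between 2 and $\lceil h/2\rceil+1$. Finding the exact values would require an extension of Step 4 to windows that are only periodic, and we leave this open.
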